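\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}

\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\rk}{{\rm rank}}
\newcommand{\EL}{{\rm EL}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\ #3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\right)}

\begin{document}

\title[A short proof of bounded generation by root elements]{A short proof of bounded generation by root elements for Chevalley groups over rings of integers of function fields}
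\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Trost proved that simply connected, split Chevalley groups of rank at least $2$ over the ring of integers of a global function field are boundedly generated by root elements. We give a short proof which treats all root systems $\Phi$ at once and yields the bound $30|\Phi|$ for every such field. It consists of one lemma obtained from Chebotarev's theorem, one identity between the ${\rm SL}_2$-subgroups of two adjacent simple roots, and a reduction by way of the Bruhat decomposition. It needs no Mennicke symbols, model theory, power residue symbols or $K_1$-stability theorems, and it does not assume that the group is generated by root elements.
\end{abstract}

\maketitle

\section{Introduction}

A Chevalley group $G(\Phi,R)$ is \textit{boundedly generated by root elements} if some fixed number of root elements suffices to write each of its elements. For rings of integers of number fields, this was shown by Carter and Keller \cite{CK} for $\SL_n$ with $n\geq 3$ and by Tavgen \cite{Tavgen} for the other root systems of rank at least $2$. Nica \cite{Nica} settled the case of $\SL_n(\mathbb{F}_q[T])$ with $n\geq 3$, and the general function field case is due to Trost:

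\begin{theorem}\cite[Theorem~1.3]{Trost1}\label{trost_thm}
Let $K$ be a global function field with field of constants $\mathbb{F}_q$ and of degree $k$ over $\mathbb{F}_q(T)$, and let $\mathcal{O}_K$ be the integral closure of $\mathbb{F}_q[T]$ in $K$. There is a number $L(q,k)$, depending on $q$ and $k$ alone, such that for every irreducible root system $\Phi$ of rank at least $2$, all elements of the simply connected group $G(\Phi,\mathcal{O}_K)$ are products of $L(q,k)|\Phi|$ root elements.
\end{theorem}

We know of two routes to this theorem. The original one applies first order compactness to the bound of Carter, Keller and Paige on universal Mennicke groups \cite{Morris}. It also requires separate arguments for $\Sp_4$ and $G_2$, Tavgen's rank reduction, and the theorem of Bass--Milnor--Serre and Matsumoto \cite{BMS,Matsumoto} that root elements generate the group.

The second route gives explicit bounds independent of $K$. It was carried out by Trost \cite{Trost2} for $\SL_n$ and by Kunyavski\u{\i}, Plotkin and Vavilov \cite{KPV1,KPV2} in general; see also \cite{Trost3}. It rests on two arithmetic lemmas \cite[Lemmas~3.1, 3.3]{Trost2}, one proved with Dirichlet's theorem and the power reciprocity law, the other with ray class fields and Chebotarev's theorem. They are followed by matrix calculations in $\SL_3$, by harder ones in $\Sp_4$, and by rank reduction and stability arguments for the remaining types.

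The purpose of this paper is to give a simpler proof. We show:

\begin{theorem}\label{main_thm}
Let $K$ be a global function field, $S$ a finite, non-empty set of places of $K$ and $R$ the ring of $S$-integers. Let $\Phi$ be an irreducible root system of rank at least $2$. Then every element of the simply connected group $G(\Phi,R)$ is a product of at most
\begin{equation*}
2|\Phi|+84\cdot\rk(\Phi)\leq 30|\Phi|
\end{equation*}
root elements.
\end{theorem}

If $S$ is the set of poles of $T$, then $R=\mathcal{O}_K$. So Theorem~\ref{trost_thm} holds with $L(q,k)=30$.

The proof has three steps. First, two elementary operations bring a matrix $\smat abcd\in\SL_2(R)$ into a form in which the orders of $a$ modulo $b$ and modulo $c$ are coprime (Proposition~\ref{coprime_order}). The argument in \cite{Trost2} compares the exponents of the whole unit groups instead. These have the common factor $q-1$, and the power reciprocity law is used there to remove it. By controlling only the order of $a$, we never meet this factor. Second, one identity (Lemma~\ref{exchange}) replaces the calculations in $\SL_3$, $\Sp_4$ and $G_2$. Together with the first step, it bounds the word length on the subgroup $\SL_2(R)$ of each simple root. Third, the Bruhat decomposition over the residue fields reduces the whole group to these subgroups (Proposition~\ref{reduction}). Apart from textbook facts on function fields and Chevalley groups, we quote only the existence of ray class fields and Chebotarev's theorem, both of which are also used in \cite{Trost2}.

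Several ideas are borrowed. Writing a matrix as a quotient of two of its powers, and analyzing those by Cayley--Hamilton, is the method of Carter and Keller \cite{CK}. The factorization in Lemma~\ref{power} belongs to that method too; compare \cite[Lemma~3]{Nguyen}. Corollary~\ref{swindle} is a version of Nica's swindle \cite[Lemma~4]{Nica}. Passing from a long to a short root by extracting a square root is familiar for $\Sp_4$ from \cite{BMS,Tavgen,KPV1}. Ray class fields are combined with radical extensions by Morgan, Rapinchuk and Sury \cite{MRS} and, for square roots over function fields, by Nguyen \cite{Nguyen}. That constant field extensions are unramified is exploited in \cite{Trost2}. The third step is related to Steinberg's treatment of principal ideal domains \cite[Chapter~8]{Steinberg} and takes the place of the stability theorems of \cite{Matsumoto,Stein}. To our knowledge, the new parts are Proposition~\ref{coprime_order}, Lemma~\ref{exchange} and the case-free proof of Proposition~\ref{reduction}.

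Section~\ref{sec_basic} fixes notation and states the standard facts we use. Section~\ref{sec_proof} contains the proof of Theorem~\ref{main_thm}, and Section~\ref{sec_closing} comments on its scope.

\section{Basic definitions and standard facts}\label{sec_basic}

\subsection{Global function fields and their ray class fields}

Throughout, $K$ is a global function field with field of constants $\mathbb{F}_q$, the set $S$ is as in Theorem~\ref{main_thm} and
\begin{equation*}
R:=\{x\in K\mid \ord_u(x)\geq 0\text{ for all places }u\notin S\}.
\end{equation*}
This is a Dedekind domain with finite proper quotients, and its maximal ideals correspond to the places outside $S$. We use the following facts from \cite[Chapters~5, 8]{Rosen}. For $x\in K^*$ one has $\sum_u\ord_u(x)\deg(u)=0$. By Riemann--Roch, for $v\in S$ and all large $j$ there is a $t\in R$ with $\ord_v(t)=-j$. If $\zeta$ is a root of unity, then $K(\zeta)|K$ is cyclic and everywhere unramified, and the Frobenius of a place $u$ is the $\deg(u)$-th power of the automorphism $\zeta\mapsto\zeta^q$.

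For an abelian extension $F|K$, we write $(u,F|K)$ for the Frobenius of an unramified place $u$ and extend this symbol multiplicatively to ideals of $R$.

\begin{theorem}[Ray class fields, {\cite[Section~1]{Auer}}]\label{ray}
Let $a\in R-\{0\}$. There is a finite abelian extension $H|K$, unramified away from the prime divisors of $aR$, in which all places of $S$ split completely and which has the following property. Two non-zero ideals $\mathfrak{b},\mathfrak{c}$ coprime to $aR$ satisfy $(\mathfrak{b},H|K)=(\mathfrak{c},H|K)$ if and only if $\mathfrak{b}=\lambda\mathfrak{c}$ for some $\lambda\in K^*$ with $\ord_{\fp}(\lambda-1)\geq\ord_{\fp}(a)$ for all $\fp$ dividing $aR$.
\end{theorem}

In particular, an ideal with the same symbol as $c_0R$ has a generator $c\equiv c_0\bmod aR$, namely $c=\lambda c_0$.

\begin{theorem}[Chebotarev, {\cite[Theorem~9.13A]{Rosen}}]\label{chebotarev}
Let $E|K$ be a finite Galois extension. Each element of $\Gal(E|K)$ is the Frobenius of infinitely many places of $E$ that are unramified over $K$.
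\end{theorem}

\subsection{Chevalley groups and their root elements}

Our references for this and the next subsection are \cite[Chapters~2, 3]{Steinberg} and \cite[Chapter~II.1]{Jantzen}. Let $G=G(\Phi,\cdot)$ be the simply connected, split group scheme of type $\Phi$, and let $\Pi$ be a set of simple roots. Each root $\alpha$ comes with a homomorphism $\phi_\alpha:\SL_2\to G$, and we write
\begin{equation*}
\eps_\alpha(t)=\phi_\alpha\mat 1t01,\qquad \eps_{-\alpha}(t)=\phi_\alpha\mat 10t1,\qquad h_\alpha(a)=\phi_\alpha\mat a00{a^{-1}}.
\end{equation*}
The $\eps_\alpha(t)$ with $\alpha\in\Phi$ and $t\in R$ are the \textit{root elements} of $G(R)$. With $(g,h):=ghg^{-1}h^{-1}$, the following relations hold in $G(K)$:
\begin{align}
\phi_\alpha\mat abcd&=\eps_{-\alpha}(c/a)\,h_\alpha(a)\,\eps_\alpha(b/a)\qquad(a\neq 0),\label{gauss}\\
h_\alpha(a)\,\eps_\beta(t)\,h_\alpha(a)^{-1}&=\eps_\beta\bigl(a^{\langle\beta,\alpha^\vee\rangle}t\bigr),\label{torus}\\
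(\eps_\alpha(t),\eps_\beta(u))&=\prod_{i,j\geq 1,\ i\alpha+j\beta\in\Phi}\eps_{i\alpha+j\beta}(n_{\alpha\beta ij}\,t^iu^j)\qquad(\beta\neq\pm\alpha).\label{commutator}
\end{align}
Here the $n_{\alpha\beta ij}$ are integers whose values will not matter.

\begin{definition}
For $g\in G(R)$, let $|g|_{\EL}\in\mathbb{N}_0\cup\{\infty\}$ be the least number of root elements with product $g$. For $A\in\SL_2(R)$ and $\alpha\in\Phi$, set $|A|_\alpha:=|\phi_\alpha(A)|_{\EL}$.
\end{definition}

These lengths are subadditive and invariant under inversion. An elementary row or column operation on $A$ changes $|A|_\alpha$ by at most $1$.

\begin{lemma}\label{easy}
Let $A=\smat abcd\in\SL_2(R)$ and $\alpha\in\Phi$.
\begin{enumerate}
\item If $a\equiv 1$ modulo $bR$ or modulo $cR$, for instance if $b$ or $c$ is a unit, then $|A|_\alpha\leq 3$.
\item If an entry of $A$ is zero, then $|A|_\alpha\leq 4$.
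\end{enumerate}
\end{lemma}

\begin{proof}
In (1), one operation achieves $a=1$, and then \eqref{gauss} applies. In (2), either $b$ is a unit, or $a$ is a unit and one operation achieves $b=1$.
\end{proof}

\subsection{Bruhat cells and minors}

Let $B^\pm=\mathcal{T}U^\pm$ be the opposite Borel subgroups given by $\Pi$, with maximal torus $\mathcal{T}$. Elements of $U^\pm(R)$ are products of $|\Phi|/2$ root elements. Multiplication identifies $U^-\times\mathcal{T}\times U^+$ with an open subscheme of $G$, the \textit{big cell}. Let $W$ be the Weyl group, with length function $\ell$ and Bruhat order $\leq$. Over a field $F$, the group $G(F)$ is the disjoint union of the cells $C(w):=B^-(F)wB^+(F)$ for $w\in W$. For $\alpha\in\Pi$, the usual multiplication rules for these cells give
\begin{equation}\label{bruhat}
\begin{aligned}
\phi_\alpha(\SL_2(F))\,C(w)&\subset C(w)\cup C(s_\alpha w),\\
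\eps_\alpha(1)\,C(w)&\subset C(s_\alpha w)\qquad\text{if }s_\alpha w<w.
\end{aligned}
\end{equation}

For $\alpha\in\Pi$, let $\omega_\alpha$ be the fundamental weight and $V_\alpha$ the Weyl module over $\mathbb{Z}$ of highest weight $\omega_\alpha$. Its weight spaces for $\omega_\alpha$ and $s_\alpha\omega_\alpha=\omega_\alpha-\alpha$ have rank one, with generators $e_\alpha$ and $e'_\alpha:=\eps_{-\alpha}(1)e_\alpha-e_\alpha$. Let $D_\alpha(g)$ and $D'_\alpha(g)$ be the coefficients of $e_\alpha$ and $e'_\alpha$ in $ge_\alpha$. These are generalized minors in the sense of \cite{FZ}. For $\SL_n$, the $D_\alpha$ are the leading principal minors.

\begin{lemma}\label{minors}
Let $\alpha\in\Pi$.
\begin{enumerate}
\item Replacing $g$ by $\phi_\alpha(A)g$ multiplies the column $(D_\alpha(g),D'_\alpha(g))^T$ by $A$ and does not change $D_\beta(g)$ for $\beta\in\Pi-\{\alpha\}$.
\item For $g\in C(w)$, one has $D_\alpha(g)\neq 0$ if and only if $w\omega_\alpha=\omega_\alpha$. If $w=s_\alpha$, then $D'_\alpha(g)\neq 0$.
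\item If $g\in G(R)$ satisfies $D_\beta(g)=1$ for all $\beta\in\Pi$, then $g\in U^-(R)U^+(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The weight spaces of $V_\beta$ with weights in $\omega_\beta+\mathbb{Z}\alpha$ form a direct summand for the action of $\phi_\alpha(\SL_2)$. For $\beta=\alpha$ it is the standard module with basis $e_\alpha,e'_\alpha$. Otherwise it is the trivial module with basis $e_\beta$.

(2) The vector $ge_\alpha$ is a non-zero vector of weight $w\omega_\alpha$ plus terms of lower weight.

(3) By (2), $g$ lies in the big cell modulo every maximal ideal. The big cell is open, so $g=u^-hu^+$ with $u^\pm\in U^\pm(R)$ and $h\in\mathcal{T}(R)$. Then $\omega_\beta(h)=D_\beta(g)=1$ for all $\beta\in\Pi$, and hence $h=1$.
\end{proof}

\section{Bounded generation by root elements}\label{sec_proof}

The three subsections carry out the three steps described in the introduction.

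\subsection{Controlling the order of a matrix entry}

The following proposition contains all the number theory in the proof. The idea is to look for a prime that behaves like a place of $S$ in a suitable radical extension.

\begin{proposition}\label{coprime_order}
Let $N\geq 1$ and let $A\in\SL_2(R)$ have upper right entry $b\neq 0$. Then two elementary operations transform $A$ into a matrix $\smat abcd$, with the same $b$, such that $cR$ is a maximal ideal and the order of $a$ in $(R/cR)^*$ is coprime to $N$.
\end{proposition}

\begin{proof}
The unit group of a residue field has order coprime to $q$, so we may assume that $N$ is coprime to $q$. Fix $v\in S$ and set $n:=q^{\deg(v)}-1$. Add $t$ times the second column of $A$ to the first, where $t\in R$ has $\ord_v(t)=-j$. For large $j$, the new upper left entry $a$ is non-zero with $\ord_v(a)=\ord_v(b)-j$. So we can arrange that $\ord_v(a)$ is coprime to $n$. Let $c_0\in R-\{0\}$ be congruent to the new lower left entry modulo $aR$. A row operation can replace that entry by any $c\equiv c_0\bmod aR$, and it remains to find a suitable $c$.

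Let $\zeta$ be a primitive $nN$-th root of unity and $\theta$ an $n$-th root of $a$. Set $K':=K(\zeta)$ and $L:=K'(\theta)$, so that $L|K$ is Galois. As $K'|K$ is unramified and $\ord_v(a)$ is coprime to $n$, the extension $L|K'$ has degree $n$ and is totally ramified at the places over $v$. In particular, $X^n-a$ is irreducible over $K'$. Hence $(v,K'|K)$ extends to a $\tau\in\Gal(L|K)$ with
\begin{equation*}
\tau(\zeta)=\zeta^{n+1}\quad\text{and}\quad\tau(\theta)=\theta.
\end{equation*}
Let $H$ be the field given by Theorem~\ref{ray} for $a$, and set $\sigma:=(c_0R,H|K)$.

We claim that $\sigma$ and $\tau$ are both trivial on $F:=H\cap L$. Over $v$, the extension $FK'|K'$ is unramified because $F\subset H$, and totally ramified because $F\subset L$. Thus $F\subset K'$. The description of Frobenius elements in $K'|K$ and the formula $\sum_u\ord_u(c_0)\deg(u)=0$ now give
\begin{equation*}
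\prod_{u}(u,F|K)^{\ord_u(c_0)}=1,
\end{equation*}
where $u$ runs over all places of $K$. For $u\in S$ we have $(u,F|K)=1$, since $u$ splits completely in $H$. So the product equals $\sigma|_F$, and also $\tau|_F=(v,F|K)=1$. This proves the claim.

Consequently, $\sigma$ and $\tau$ have a common extension to $HL$. By Theorem~\ref{chebotarev}, it is the Frobenius of a place $\fP$ lying over a maximal ideal $\fp$ of $R$ with $a\notin\fp$. From $(\fp,H|K)=\sigma$ we get $\fp=cR$ with $c\equiv c_0\bmod aR$. With $Q:=|R/\fp|$, we also get
\begin{equation*}
\zeta^Q\equiv\zeta^{n+1}\quad\text{and}\quad\theta^Q\equiv\theta\pmod{\fP}.
\end{equation*}
As $\zeta$ is a constant, the first congruence means $Q\equiv n+1\bmod nN$. That is, $Q-1=nM$ with $M\equiv 1\bmod N$. The second one then gives $a^M=\theta^{Q-1}\equiv 1\bmod\fP$. So the order of $a$ modulo $cR$ divides $M$, which is coprime to $N$.
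\end{proof}

\subsection{Bounding the subgroups of two adjacent simple roots}

Let $\alpha,\beta\in\Pi$ be adjacent in the Dynkin diagram, labeled so that $\alpha$ is not longer than $\beta$. Then
\begin{equation*}
\langle\alpha,\beta^\vee\rangle=-1\quad\text{and}\quad\langle\beta,\alpha^\vee\rangle=-m\quad\text{with }m\in\{1,2,3\}.
\end{equation*}
The goal of this subsection is:

\begin{theorem}\label{rank_two}
Every $A\in\SL_2(R)$ satisfies $|A|_\alpha\leq 64$ and $|A|_\beta\leq 84$.
\end{theorem}

The main tool describes what happens when elements of the two subgroups are moved past each other.

\begin{lemma}\label{exchange}
Let $a,b,c,d,s,x,y,z\in R$ satisfy $as\neq 0$ and $ad-sbc=sz-a^mxy=1$. Set
\begin{equation*}
X:=\phi_\alpha\mat ab{sc}d\phi_\beta\mat s{a^mx}yz,\qquad
Y:=\phi_\beta\mat sx{a^my}z\phi_\alpha\mat a{sb}cd.
\end{equation*}
Then $X=u^-Yu^+$ for some $u^\pm\in G(R)$ with $|u^\pm|_{\EL}\leq 4$.
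\end{lemma}

\begin{proof}
We calculate in $G(K)$. Set $h:=h_\alpha(a)h_\beta(s)$ and
\begin{equation*}
l_1:=\eps_{-\alpha}(sc/a),\quad l_2:=\eps_{-\beta}(a^my/s),\quad r_1:=\eps_\alpha(sb/a),\quad r_2:=\eps_\beta(a^mx/s).
\end{equation*}
As $\alpha-\beta$ is not a root, $\eps_{\pm\alpha}$ commutes with $\eps_{\mp\beta}$. So \eqref{gauss} and \eqref{torus} give
\begin{align*}
X&=l_1\,h_\alpha(a)\,\eps_\alpha(b/a)\,\eps_{-\beta}(y/s)\,h_\beta(s)\,r_2=l_1l_2\,h\,r_1r_2,\\
Y&=l_2\,h_\beta(s)\,\eps_\beta(x/s)\,\eps_{-\alpha}(c/a)\,h_\alpha(a)\,r_1=l_2l_1\,h\,r_2r_1.
\end{align*}
Hence $X=(l_1,l_2)\,Y\,(r_1^{-1},r_2^{-1})$. Expand the two commutators by \eqref{commutator}. The parameter at a root $\pm(i\alpha+j\beta)$ is an $R$-multiple of
\begin{equation*}
(s/a)^i(a^m/s)^j=s^{i-j}a^{mj-i}.
\end{equation*}
The pairs $(i,j)$ that occur are $(1,1),\dots,(m,1)$ and, if $m=3$, also $(3,2)$. There are at most four of them and each has $j\leq i\leq mj$. So all parameters lie in $R$.
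\end{proof}

\begin{corollary}\label{swindle}
Let $a,b,c,d,s\in R$ satisfy $ad-sbc=1$ and $a\equiv\pm 1\bmod sR$. Then each of
\begin{equation*}
\left|\mat ab{sc}d\right|_\alpha\quad\text{and}\quad\left|\mat a{sb}cd\right|_\alpha
\end{equation*}
is at most the other plus $14$.
\end{corollary}

\begin{proof}
If $as=0$, use Lemma~\ref{easy}(2). Otherwise choose $y\in\{1,-1\}$ with $a^my\equiv-1\bmod sR$ and apply Lemma~\ref{exchange} with $x:=1$ and $z:=(1+a^my)/s$. Both $\phi_\beta$-factors have a unit off the diagonal, so each has length at most $3$. The total cost is $4+4+3+3=14$.
\end{proof}

\begin{lemma}\label{power}
Let $A=\smat abcd\in\SL_2(R)$ and $n\geq 1$. If $a^n\equiv 1$ modulo $bR$ or modulo $cR$, then $|A^n|_\alpha\leq 31$.
\end{lemma}

\begin{proof}
In the ring $\mathbb{Z}[t][\lambda]/(\lambda^2-t\lambda+1)$, write $\lambda^n=e+f\lambda$ with $e,f\in\mathbb{Z}[t]$. Taking norms gives $e^2+tef+f^2=1$, so $f$ divides $(e-1)(e+1)$. As $\mathbb{Z}[t]$ is factorial, $f=f_+f_-$ with $f_+\mid e-1$ and $f_-\mid e+1$. Evaluate these polynomials at $t=a+d$. By Cayley--Hamilton,
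\begin{equation*}
A^n=eI_2+fA=\mat{a_n}{fb}{fc}{d_n},\qquad\text{where }a_n=e+fa\equiv\pm 1\bmod f_\pm R.
\end{equation*}
Apply Corollary~\ref{swindle} with $s=f_+$ and then with $s=f_-$. At a cost of $28$, this replaces $A^n$ by whichever we like of
\begin{equation*}
\mat{a_n}{b}{f^2c}{d_n}\quad\text{and}\quad\mat{a_n}{f^2b}{c}{d_n}.
\end{equation*}
The matrix $A$ is triangular modulo $bR$ and modulo $cR$, so $a_n\equiv a^n$ modulo each of these ideals. Hence one of the two matrices has length at most $3$ by Lemma~\ref{easy}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rank_two}]
By Lemma~\ref{easy}(2), we may assume that the upper right entry $b$ of $A$ is non-zero.

For the root $\alpha$, apply Proposition~\ref{coprime_order} with $N:=|(R/bR)^*|$. Two operations lead to $A_1=\smat abcd$ such that $a^N\equiv 1\bmod bR$ and $a^M\equiv 1\bmod cR$ for some $M\geq 1$ coprime to $N$. Choose $i,j\geq 1$ with $iN-jM=1$. Then $A_1=A_1^{iN}(A_1^{jM})^{-1}$, and Lemma~\ref{power} gives
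\begin{equation*}
|A|_\alpha\leq 2+31+31=64.
\end{equation*}

For the root $\beta$, apply Proposition~\ref{coprime_order} to $A$ with $N:=m$ instead. Modulo the lower left entry, the upper left entry now has order coprime to $m$ and is therefore an $m$-th power. A third operation makes it equal to $a^m$ for some $a\in R$. Multiplying on the right by $\smat 01{-1}0$, which has length at most $3$, we reach a matrix
\begin{equation*}
A_2=\mat s{a^m}yz\qquad\text{with }|A|_\beta\leq|A_2|_\beta+6.
\end{equation*}
By Lemma~\ref{easy}(2), we may assume $as\neq 0$. Since $aR+sR=R$, there are $b',d'\in R$ with $ad'-sb'=1$. Lemma~\ref{exchange} with $c=x=1$ reads
\begin{equation*}
\phi_\alpha\mat a{b'}s{d'}\phi_\beta(A_2)=u^-\,\phi_\beta\mat s1{a^my}z\phi_\alpha\mat a{sb'}1{d'}u^+.
\end{equation*}
The right hand side has length at most $4+3+3+4=14$. The first factor on the left has length at most $64$ by the first part. Thus $|A|_\beta\leq 6+14+64=84$.
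\end{proof}

\subsection{Completing the proof of Theorem~\ref{main_thm}}

It remains to pass from the subgroups $\phi_\alpha(\SL_2(R))$ to the whole group.

\begin{proposition}\label{reduction}
Every $g\in G(R)$ is a product, in some order, of at most $2|\Phi|$ root elements and of one element of $\phi_\alpha(\SL_2(R))$ for each $\alpha\in\Pi$.
\end{proposition}

\begin{proof}
We modify $g$ by multiplications from the left. For a maximal ideal $\fp$, let $w_\fp\in W$ be the element such that the current $g$ lies in $C(w_\fp)$ modulo $\fp$.

Given $\alpha\in\Pi$ and a finite set $\Sigma$ of maximal ideals, the Chinese Remainder Theorem provides a $t\in R$ which is $1$ modulo those $\fp\in\Sigma$ with $s_\alpha w_\fp<w_\fp$ and $0$ modulo the other $\fp\in\Sigma$. Call multiplication by $\eps_\alpha(t)$ an \textit{$(\alpha,\Sigma)$-move}. By \eqref{bruhat}, it replaces every $w_\fp$ by $w_\fp$ or $s_\alpha w_\fp$, and by the smaller of the two if $\fp\in\Sigma$.

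Fix a reduced expression $s_{\alpha_1}\cdots s_{\alpha_\nu}$ for the longest element of $W$, where $\nu=|\Phi|/2$, and set $y_j:=s_{\alpha_{j+1}}\cdots s_{\alpha_\nu}$. Then $w\leq y_0$ for all $w\in W$, and $y_\nu=1$. If $w\leq y_{j-1}$, then $w$ is given by a subword of $s_{\alpha_j}\cdots s_{\alpha_\nu}$, so $w\leq y_j$ or $s_{\alpha_j}w\leq y_j$. Therefore
\begin{equation}\label{subword}
w\leq y_{j-1}\quad\Longrightarrow\quad\min(w,s_{\alpha_j}w)\leq y_j.
\end{equation}

First, fix a maximal ideal $\fp_0$ and make an $(\alpha_j,\{\fp_0\})$-move for $j=1,\dots,\nu$. By \eqref{subword}, this achieves $w_{\fp_0}=1$.

Second, make an $(\alpha_j,\Sigma_j)$-move for $j=1,\dots,\nu$, where $\Sigma_j$ consists of $\fp_0$ and of all $\fp$ with $w_\fp\neq 1$ at that moment. These sets are finite by Lemma~\ref{minors}(2): the element $w_{\fp_0}$ stays equal to $1$, so $\prod_{\alpha\in\Pi}D_\alpha(g)$ is non-zero, and this product lies in every $\fp$ with $w_\fp\neq 1$. After the $j$-th move, every $\fp$ satisfies
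\begin{equation*}
w_\fp\leq y_j\quad\text{or}\quad\ell(w_\fp)\leq 1.
\end{equation*}
Indeed, for $\fp\in\Sigma_j$ this follows by induction from \eqref{subword}, as the move does not increase $\ell(w_\fp)$. For $\fp\notin\Sigma_j$, the new $w_\fp$ is $1$ or $s_{\alpha_j}$. So in the end every $w_\fp$ is $1$ or a simple reflection, and we have used $|\Phi|$ root elements.

Third, go through the roots $\alpha\in\Pi$ one at a time. By Lemma~\ref{minors}(2), we have $D_\alpha(g)\notin\fp$ if $w_\fp\neq s_\alpha$, and $D'_\alpha(g)\notin\fp$ if $w_\fp=s_\alpha$. So the column $(D_\alpha(g),D'_\alpha(g))^T$ is unimodular, and some $A\in\SL_2(R)$ maps it to $(1,0)^T$. By Lemma~\ref{minors}(1), multiplication by $\phi_\alpha(A)$ achieves $D_\alpha(g)=1$ and preserves the other $D_\beta(g)$. The new $w_\fp$ is one of $w_\fp,s_\alpha w_\fp$ and fixes $\omega_\alpha$. Hence it is $1$ if the old one was $s_\alpha$, and it is unchanged otherwise. Thus $\ell(w_\fp)\leq 1$ still holds for all $\fp$, and we can go on to the next root.

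Now $D_\alpha(g)=1$ for all $\alpha\in\Pi$. By Lemma~\ref{minors}(3), $g$ is a product of $|\Phi|$ root elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
As $\Phi$ is irreducible of rank at least $2$, every $\gamma\in\Pi$ has a neighbor in the Dynkin diagram. So Theorem~\ref{rank_two} gives $|A|_\gamma\leq 84$ for all $\gamma\in\Pi$ and $A\in\SL_2(R)$. By Proposition~\ref{reduction}, every $g\in G(R)$ satisfies $|g|_{\EL}\leq 2|\Phi|+84\cdot\rk(\Phi)$. Counting the simple roots, the sums of two adjacent ones and their negatives gives $|\Phi|\geq 4\cdot\rk(\Phi)-2\geq 3\cdot\rk(\Phi)$. So the bound is at most $30|\Phi|$.
\end{proof}

\section{Closing remarks}\label{sec_closing}

First, we have not tried to optimize the constants. Bounds independent of $K$ were already obtained in \cite{Trost2,KPV2}, and some are much smaller than ours, such as $44$ for $\SL_3(R)$ in \cite{KPV2}. Our contribution is the proof.

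Second, little of the argument depends on the ring. Lemma~\ref{exchange}, Corollary~\ref{swindle} and Lemma~\ref{power} hold with the same proofs over every integral domain, and Proposition~\ref{reduction} holds over every Dedekind domain. Apart from the finiteness of $R/bR$, the function field enters only through Proposition~\ref{coprime_order}. Its proof needs a discrete valuation in $S$ and uses that adjoining roots of unity causes no ramification. Both properties fail for the ring of integers of a number field, so the argument as it stands does not cover that case.

\begin{thebibliography}{99}

\bibitem{Auer} R.~Auer, \emph{Ray class fields of global function fields with many rational places}, Acta Arith. \textbf{95} (2000), 97--122.

\bibitem{BMS} H.~Bass, J.~Milnor and J.-P.~Serre, \emph{Solution of the congruence subgroup problem for ${\rm SL}_n$ $(n\geq 3)$ and ${\rm Sp}_{2n}$ $(n\geq 2)$}, Publ. Math. IH\'ES \textbf{33} (1967), 59--137.

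\bibitem{CK} D.~Carter and G.~Keller, \emph{Bounded elementary generation of ${\rm SL}_n(\mathcal{O})$}, Amer. J. Math. \textbf{105} (1983), 673--687.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. \textbf{12} (1999), 335--380.

\bibitem{Jantzen} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem{KPV1} B.~Kunyavski\u{\i}, E.~Plotkin and N.~Vavilov, \emph{Bounded generation and commutator width of Chevalley groups: function case}, arXiv:2204.10951.

\bibitem{KPV2} B.~Kunyavski\u{\i}, E.~Plotkin and N.~Vavilov, \emph{Uniform bounded elementary generation of Chevalley groups}, arXiv:2307.15756.

\bibitem{Matsumoto} H.~Matsumoto, \emph{Sur les sous-groupes arithm\'etiques des groupes semi-simples d\'eploy\'es}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 1--62.

\bibitem{MRS} A.~V.~Morgan, A.~S.~Rapinchuk and B.~Sury, \emph{Bounded generation of ${\rm SL}_2$ over rings of $S$-integers with infinitely many units}, Algebra Number Theory \textbf{12} (2018), 1949--1974.

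\bibitem{Morris} D.~W.~Morris, \emph{Bounded generation of ${\rm SL}(n,A)$ (after D.~Carter, G.~Keller, and E.~Paige)}, New York J. Math. \textbf{13} (2007), 383--421.

\bibitem{Nguyen} D.~Q.~N.~Nguyen, \emph{Polynomial parametrization of ${\rm SL}_2$ over global function field rings}, arXiv:2610.12705.

\bibitem{Nica} B.~Nica, \emph{On bounded elementary generation for ${\rm SL}_n$ over polynomial rings}, Israel J. Math. \textbf{225} (2018), 403--410.

\bibitem{Rosen} M.~Rosen, \emph{Number theory in function fields}, Graduate Texts in Mathematics 210, Springer, 2002.

\bibitem{Stein} M.~R.~Stein, \emph{Stability theorems for $K_1$, $K_2$ and related functors modeled on Chevalley groups}, Japan. J. Math. \textbf{4} (1978), 77--108.

\bibitem{Steinberg} R.~Steinberg, \emph{Lectures on Chevalley groups}, University Lecture Series 66, Amer. Math. Soc., 2016.

\bibitem{Tavgen} O.~I.~Tavgen, \emph{Bounded generation of Chevalley groups over rings of algebraic $S$-integers}, Math. USSR-Izv. \textbf{36} (1991), 101--128.

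\bibitem{Trost1} A.~A.~Trost, \emph{Bounded generation by root elements for Chevalley groups defined over rings of integers of function fields with an application in strong boundedness}, arXiv:2108.12254.

\bibitem{Trost2} A.~A.~Trost, \emph{Elementary bounded generation for ${\rm SL}_n$ for global function fields and $n\geq 3$}, Bull. Lond. Math. Soc. \textbf{56} (2024), 219--231.

\bibitem{Trost3} A.~A.~Trost, \emph{Stability, bounded generation and strong boundedness}, arXiv:2305.11562.

\end{thebibliography}

\end{document}
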